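\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Cov}{\mathrm{Cov}_A}
\newcommand{\SG}{\mathrm{SG}_A}
\newcommand{\AC}{\mathrm{AC}_A}
\newcommand{\SF}{\mathrm{SFCG}_A}

\title{Morphisms of 1-analysable covers and a chain condition on normal subgroups}
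\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle

ABSTRACT. Wang conjectured that his correspondence between 1-analysable covers of a theory $T$ and simplicial groupoids in $T$ is an equivalence of categories when non-invertible morphisms are included. We prove that this holds if and only if, in every definable group, each definable family of normal subgroups has the same intersection as a finite subfamily. The conjecture is therefore true for stable theories and false for valued fields. When it fails, no functor at all gives an equivalence. We also extend the correspondence to all 1-analysable covers, with no assumption of finite generation or of local stable embeddedness.

\tableofcontents

\section{Introduction}

A cover of a structure $\U$ is an expansion by new sorts in which $\U$ is stably embedded and acquires no new structure. Hrushovski \cite{Hru} classified internal covers by connected groupoids in $\U$. Haykazyan and Moosa \cite{HM} made this classification an equivalence of categories, and extended it to 1-analysable covers $S\to A$ with independent fibres.

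Wang \cite{Wan} treated dependent fibres by means of simplicial groupoids. He defined a functor $G:\AC\to\SF$ from a category of 1-analysable covers over $A$ to a category of definable simplicial groupoids. His main theorem \cite[Theorem 5.13]{Wan} says that $G$ is an equivalence once all non-invertible morphisms are discarded. The covers in $\AC$ satisfy two hypotheses, Uniform Finite Generatedness and Local Stable Embeddedness. The first is removed in \cite[Theorem 7.12]{Wan}, again for isomorphisms only. Conjecture 5.14 of \cite{Wan} asserts that the whole categories $\AC$ and $\SF$ are equivalent, and that the construction $C$ of the inverse functor extends to all morphisms. Remark 5.10 there announces such an extension under extra hypotheses. For other developments of Hrushovski's correspondence, see \cite{Jim} on relative internality and \cite{Kam} on higher groupoids.

We settle the conjecture. Say that $T=\mathrm{Th}(\U)$ has the \emph{normal chain condition} if, for every definable group and every uniformly definable family $(N_x)_{x\in X}$ of normal subgroups indexed by a definable set, $\bigcap_{x\in X}N_x$ is the intersection of finitely many of the $N_x$. Parameters are allowed here. Let $\Cov$ be the category of \emph{all} 1-analysable covers over $A$, and let $\SG$ be the category of type-definable simplicial groupoids of Section~\ref{sec:defs}. They contain $\AC$ and $\SF$ as full subcategories, and $G$ extends to them.

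\begin{main}\label{A}
The following are equivalent.
\begin{enumerate}
\item $T$ has the normal chain condition.
\item For every $0$-definable $A$, the functor $G:\Cov\to\SG$ is an equivalence.
\item For every $0$-definable $A$, the functor $G:\AC\to\SF$ is an equivalence.
\item For every $0$-definable $A$, there exists an equivalence between $\AC$ and $\SF$.
\end{enumerate}
In that case, Wang's construction $C$ gives the inverse of $G$ on all morphisms.
\end{main}

For an arbitrary theory, the exact domain of $C$ is described by a version of the classical Mittag-Leffler condition on inverse systems (Definition~\ref{def:ML}).

\begin{main}\label{B}
Let $T$ and $A$ be arbitrary.
\begin{enumerate}
\item The functor $G:\Cov\to\SG$ is essentially surjective, and it is an equivalence between the subcategories of isomorphisms.
\item The construction $C$, applied to a morphism $H$, gives a well-defined morphism of covers if and only if $H$ is Mittag-Leffler. Then $C(H)$ is the unique preimage of $H$ under $G$.
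\item $G$ is an equivalence between covers with injective morphisms and simplicial groupoids with injective Mittag-Leffler morphisms. The same holds with ``surjective'' in place of ``injective''. Every morphism of covers is an injective one followed by a surjective one.
\end{enumerate}
\end{main}

Section~\ref{sec:objects} builds the correspondence on objects. The construction of groupoids there is Hrushovski's, and the use of commuting systems of inclusions and of coherent families comes from \cite{Wan}. Section~\ref{sec:functor} proves Theorem~\ref{B} and the sufficiency of the chain condition. Section~\ref{sec:necessity} proves its necessity, by comparing how idempotents split in the two categories. The cover used there builds on the observation in \cite[Section 3]{HM} that stable embeddedness fails for actions which are not finitely faithful. Section~\ref{sec:examples} contains examples, including one where $G$ is not faithful.

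\section{Covers and simplicial groupoids}\label{sec:defs}

\subsection{Setting}

The theory $T$ is complete and eliminates imaginaries, including finite disjoint unions. As in \cite{Wan}, we assume that saturated models exist in a common cardinality. Precisely, we fix an uncountable $\kappa=\kappa^{<\kappa}>|T|$. \emph{Small} means of size less than $\kappa$, all languages are small, and \emph{saturated} means $\kappa$-saturated of size at most $\kappa$. We fix a saturated $\U\models T$ and a nonempty $0$-definable set $A$.

For $B\subseteq A$, let $\Fin(B)$ be the set of nonempty finite subsets of $B$. Let $[A]^n$ be the definable set of subsets of size $n$. If $X$ is a set with a map to $A$ and $c\subseteq A$, then $X_c$ is the part of $X$ over $c$.

Type-definable sets may have a small number of variables and parameters. Their projections are type-definable. If a subset of a type-definable set and its complement are both type-definable, then the subset is relatively definable. A set of maps is called type-definable if it is contained in one $0$-definable family of maps and the corresponding set of parameters is type-definable.

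A saturated expansion $N$ of $M$, possibly by new sorts, is a \emph{cover} of $M$ if every automorphism of $M$ extends to $N$.

\begin{fact}[{\cite[Appendix]{CH}, \cite[Section 2]{HM}}]\label{fact}
Let $N$ be a saturated expansion of $M$.
\begin{enumerate}
\item[(a)] $N$ is a cover of $M$ if and only if every definable (respectively $0$-definable) relation of $N$ on the sorts of $M$ is definable (respectively $0$-definable) in $M$.
\item[(b)] In that case, small tuples of $N^{eq}$ with the same type over $M$ are conjugate under $\Aut(N/M)$.
\item[(c)] If $N_1,N_2$ are covers of $M$, their disjoint union $N_1\cup N_2$ over $M$ is saturated and is a cover of both.
\end{enumerate}
\end{fact}

The next lemma isolates the induction used in \cite[Propositions 4.16 and 4.21]{Wan}.

\begin{lemma}\label{limit}
In a saturated expansion of $\U$, let $(X_c)_{c\in\Fin(A)}$ be an inverse system of nonempty type-definable sets, whose transition maps are surjective and have type-definable graphs. If $B\subseteq A$ is small, every compatible family $(x_c)_{c\in\Fin(B)}$ extends to an element of $\varprojlim X_c$.
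\end{lemma}

\begin{proof}
Enumerate $A$ in order type at most $\kappa$. As $\kappa$ is regular, it suffices to extend the family from $B$ to $B\cup\{a\}$. The requirements on the new terms form a small partial type. A finite part of it involves only subsets of $b\cup\{a\}$ for some finite $b\subseteq B$. That part is satisfied by the images of any element of $X_{b\cup\{a\}}$ lying above $x_b$ (of any element, if $b$ is empty).
\end{proof}

\subsection{The category of covers}

An object of $\Cov$ is a cover $\V=(\U,S)$ with one new sort and a $0$-definable surjection $p:S\to A$, such that each fibre has a definable injection into a sort of $\U$. This injection may use parameters from anywhere in $\V$. We write $\Gamma=\Aut(\V/\U)$, and we let $\Gamma_c$ be the group of restrictions to $S_c$ of elements of $\Gamma$. A formula involves only finitely many fibres at a time, so $\Gamma=\varprojlim_{c\in\Fin(A)}\Gamma_c$. For covers $\V_k$ we write $S^k$, $\Gamma^k$, $\Gamma^k_c$.

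Following \cite[Section 4.1]{HM}, a morphism $\V_1\to\V_2$ is a complete theory $\mathrm{Th}(\V_1\cup\V_2,h)$, with $h:S^1\to S^2$ a map over $A$, whose saturated model is a cover of both $\V_1$ and $\V_2$. Call $h$ \emph{admissible} if $(\V_1\cup\V_2,h)$ is itself saturated and is a cover of both. By Fact~\ref{fact}(c), every morphism is represented by an admissible map. If $h$ is admissible, extending automorphisms shows that
\[ \Gamma^2h=h\Gamma^1 . \]
By uniqueness of saturated models, this set consists of all admissible maps with the same theory as $h$. Composites of admissible maps are admissible, by Fact~\ref{fact}(c) applied over the middle cover, and this defines the composition of morphisms.

Every $0$-definable map $e:S\to S$ over $A$ is admissible from $\V$ to $\V$. Indeed, $(\V\cup\V,e)$ is a reduct of $\V$ with a duplicate of $S$, and $\Aut(\V)$ acts on it diagonally.

The category $\AC$ is the full subcategory of covers such that, for finite $c$, the structures $(\U,S_c)$ are stably embedded in $\V$ and have uniformly finitely generated languages over $\U$.

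\subsection{The category of simplicial groupoids}

We present all the degrees of a simplicial groupoid, together with its inclusions, as one category.

\begin{defi}\label{def:SG}
An object of $\SG$ is a category $\G$ of the following kind. Each object $i$ comes with $c(i)\in\Fin(A)$, a definable set $O_i$ and a definable surjection $O_i\to c(i)$. Its \emph{degree} is $|c(i)|$, and every element of $\Fin(A)$ is some $c(i)$. Arrows $i\to j$ are definable injections $O_i\to O_j$ over $A$, composed as maps.

The objects of degree $n$ form a set $I_n$, type-definable over $\emptyset$. The data attached to $i\in I_n$ are uniformly definable from finitely many coordinates of $i$. For all $n\le m$, the set of triples $(i,j,u)$ with $i\in I_n$, $j\in I_m$ and $u\in\Hom(i,j)$ is type-definable over $\emptyset$.

An \emph{invariant} is a $0$-definable function $F(i,\bar z)$ of finitely many coordinates of $i\in I_n$ and of $\bar z\in O_i^k$, such that $F(j,u\bar z)=F(i,\bar z)$ for every isomorphism $u:i\to j$. We require:
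\begin{enumerate}
\item[(S1)] $\Hom(i,j)\neq\emptyset$ if and only if $c(i)\subseteq c(j)$, and each arrow $i\to j$ has image $(O_j)_{c(i)}$.
\item[(S2)] If $u:i\to l$, $v:j\to l$ and $c(i)\subseteq c(j)$, then $v^{-1}u\in\Hom(i,j)$.
\item[(S3)] If $u:i\to j$, $v:i\to l$ and $c(j)\subseteq c(l)$, then $wu=v$ for some $w:j\to l$.
\item[(S4)] If all invariants agree at $(i,\bar z)$ and $(j,\bar z')$, then some isomorphism $i\to j$ sends $\bar z$ to $\bar z'$.
\item[(S5)] For each $a\in A$ there are $j$ with $a\in c(j)$ and a finite tuple in $O_j$ whose stabiliser in $\Aut(j)$ acts trivially on $(O_j)_a$.
\end{enumerate}

A morphism $H:\G_1\to\G_2$ gives, for $i$ in $\G_1$ and $j$ in $\G_2$ with $c(i)=c(j)$, a nonempty set $H(i,j)$ of definable maps $O_i\to O_j$ over $A$. These data must be type-definable over $\emptyset$ in each degree and closed under composition with isomorphisms on both sides. They must also satisfy
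\begin{equation}\label{M}
\Hom(j,j')\circ h=h'\circ\Hom(i,i')\qquad\text{for } h\in H(i,j),\ h'\in H(i',j'),\ c(i)\subseteq c(i').
\end{equation}
Morphisms are composed by composing their maps. We call $H$ injective or surjective if its maps are.
\end{defi}

\begin{rem}\label{rem:compare}
The category $\SF$ of \cite{Wan} consists of the $\G$ in which the objects and arrows of each degree form definable sets, and which are \emph{finitely faithful}: each $O_i$ contains a finite tuple with trivial stabiliser in $\Aut(i)$.

Indeed, (S1) expresses connectedness and the disjoint union property. Conditions (S2) and (S3) express condition (A) and the composition law for the inclusions. Condition (S4) follows from elimination of imaginaries, and (S5) from finite faithfulness. Equation \eqref{M} is condition (A) when $c(i)=c(i')$, and compatibility with the inclusions otherwise. See \cite[Definitions 3.1, 4.1 and 4.3]{Wan}, with (A) read in each pair of connected components.

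Finally, a type-definable morphism between definable simplicial groupoids is definable. Each $H(i,j)$ is a single $\Aut(j)$-orbit, so the complement of $H$ is type-definable as well. Thus $\SF$ is a full subcategory of $\SG$.
\end{rem}

\section{The correspondence on objects}\label{sec:objects}

\begin{defi}
An \emph{atlas} of $\V\in\Cov$ modelled on $\G\in\SG$ gives, for each object $i$, a nonempty set $\Ch(i)$ of definable bijections $O_i\to S_{c(i)}$ over $A$, called \emph{charts}, such that:
\begin{enumerate}
\item[(C1)] in each degree, the set of pairs $(i,f)$ with $f\in\Ch(i)$ is type-definable over $\emptyset$;
\item[(C2)] $\Ch(i)=g\circ\Hom(i,j)$ whenever $c(i)\subseteq c(j)$ and $g\in\Ch(j)$;
\item[(C3)] each $\Ch(i)$ is an orbit of $\Gamma$.
\end{enumerate}
\end{defi}

Given an atlas, each $\Gamma_c=\{f'f^{-1}:f,f'\in\Ch(i)\}$, where $c(i)=c$, is type-definable. We use two results from \cite{Wan}. Every $\V\in\AC$ has an atlas modelled on an object of $\SF$ (Theorem 4.6 and Proposition 4.9 there). Every object of $\SF$ is the model of an atlas of some $\V\in\AC$ (Theorem 4.22 there). We now prove the corresponding statements for $\Cov$ and $\SG$.

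\subsection{From a cover to a simplicial groupoid}

\begin{theo}\label{atlas}
Every $\V\in\Cov$ has an atlas.
\end{theo}

\begin{proof}
Fix $n$. By internality and compactness, there is a $0$-definable set $\B_n$ in $\V^{eq}$ whose elements are definable bijections from subsets of a fixed sort of $\U$ onto sets $S_c$, with every $c\in[A]^n$ occurring. For $f\in\B_n$, let $\cb(f)$ be the tuple of the codes in $\U$ of the sets $\varphi(f,\U)$, where $\varphi$ ranges over all formulas. Each coordinate of $\cb$ is a $0$-definable function. By Fact~\ref{fact}(b), the fibres of $\cb$ are the $\Gamma$-orbits.

Put $I_n=\cb(\B_n)$ and $\Ch(i)=\cb^{-1}(i)$. For $f\in\Ch(i)$, let $O_i$ be the domain of $f$, equipped with the map $pf$ onto its image $c(i)$. These data are coded by coordinates of $i$. For $c(i)\subseteq c(j)$ put
\[ \Hom(i,j)=\{g^{-1}f: f\in\Ch(i),\ g\in\Ch(j)\}. \]
All this is type-definable over $\emptyset$ in $\V$, hence in $\U$. Since $\Gamma$ is transitive on each set of charts, either $f$ or $g$ may be fixed in advance in this formula. Closure under composition, (S1)--(S3) and (C1)--(C3) follow at once.

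For a formula $\varphi$, the code of $\varphi(f\bar z,\U)$ does not depend on $f\in\Ch(i)$. As a function of $(i,\bar z)$ it has a type-definable graph, so by compactness it is an invariant. If these invariants and $c(\cdot)$ agree at $(i,\bar z)$ and $(j,\bar z')$, take $f\in\Ch(i)$ and $g\in\Ch(j)$. Then $\sigma f\bar z=g\bar z'$ for some $\sigma\in\Gamma$, and $g^{-1}\sigma f$ witnesses (S4).

Finally, an injection of $S_a$ into $\U$ is definable over $\U$ and a finite tuple $\bar x$ from some $S_d$, with $a\in d$. An element of $\Gamma$ fixing $\bar x$ fixes $S_a$ pointwise. This gives (S5).
\end{proof}

\subsection{From a simplicial groupoid to a cover}

\begin{theo}\label{cover}
Every $\G\in\SG$ is the model of an atlas of some $\V\in\Cov$.
\end{theo}

\begin{proof}
\emph{Step 1: the set $S$ and the charts.} Choose an object $i_c$ over each $c\in\Fin(A)$. Let $X_c$ be the type-definable set of commuting systems of arrows $\iota_{de}:i_d\to i_e$, for $d\subseteq e\subseteq c$, with $\iota_{dd}=\id$. By (S2), such a system is the same as an arbitrary family $(\iota_{dc})_{d\subsetneq c}$, through $\iota_{de}=\iota_{ec}^{-1}\iota_{dc}$. To extend it to $c'\supsetneq c$, choose $\iota_{cc'}$, put $\iota_{dc'}=\iota_{cc'}\iota_{dc}$ for $d\subseteq c$, and choose the other $\iota_{dc'}$ freely. So Lemma~\ref{limit} gives a commuting system on all of $\Fin(A)$.

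Let $S\to A$ be its direct limit, with the bijections $f_c:O_{i_c}\to S_c$. Put $\Ch(i)=f_{c(i)}\Hom(i,i_{c(i)})$. Then (C2) holds. With (S3), it gives:
\begin{equation}\label{ext}
\text{if $f\in\Ch(i)$ and $u\in\Hom(i,j)$, then $f=gu$ for some $g\in\Ch(j)$.}
\end{equation}
Hence the groups $\Delta_c=f_c\Aut(i_c)f_c^{-1}$ form a surjective inverse system under restriction, and $\Delta_{c(i)}$ is transitive on $\Ch(i)$.

\smallskip
\emph{Step 2: the definable sets.} Let $R\subseteq S^k\times U$, where $U$ is a product of sorts of $\U$. Call $R$ \emph{chartwise definable} if, in each degree $n$, the truth value of $R(f\bar z,\bar v)$, for $i\in I_n$, $\bar z\in O_i^k$ and $\bar v\in U$, does not depend on $f\in\Ch(i)$ and is a relatively $0$-definable condition $R^*(i,\bar z,\bar v)$. Such an $R$ is determined by the degrees $n\le\max(k,1)$, so these relations form a small set. Let $\V$ be $(\U,S)$ with all of them named.

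The class contains equality, the graph of $p$ and the $0$-definable relations of $\U$. It is closed under Boolean operations, rearrangement of variables and quantification over $\U$. We check quantification over $S$. For $f\in\Ch(i)$ and $a\in A$, by \eqref{ext}, the statement $\exists y\in S_a\,R(f\bar z,y,\bar v)$ is equivalent to
\[ \exists w\in (O_j)_a\ R^*(j,u\bar z,w,\bar v) \]
for some, equivalently for every, $j$ over $c(i)\cup\{a\}$ and $u\in\Hom(i,j)$. So it does not depend on $f$. Both it and its negation are type-definable in $(i,\bar z,\bar v,a)$, so it is relatively $0$-definable. We may now quantify over $a\in A$.

Thus the $0$-definable relations of $\V$ are exactly the chartwise definable ones. Taking $k=0$, we see that $\U$ gets no new $0$-definable set. Moreover, $R(f\bar z,U)$ is definable in $\U$ from $(i,\bar z)$, so $\U$ gets no new definable set.

An invariant $F$ induces a function $\bar F(d,\bar x)=F(j,g^{-1}\bar x)$, where $\bar x$ is in $S_d$, $c(j)=d$ and $g\in\Ch(j)$. Its graph is chartwise definable by the same argument. Indeed, if $f\in\Ch(i)$ and $\bar z$ lies over $d$, then $\bar F(d,f\bar z)=F(j,w^{-1}u\bar z)$ for some, equivalently for every, choice of $j$ over $d$, $l$ over $c(i)\cup d$, $u:i\to l$ and $w:j\to l$.

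\smallskip
\emph{Step 3: $\V$ is in $\Cov$.} Let $c\in\Fin(A)$. Mapping the witnesses of (S5) for the elements of $c$ into one object, we find $j$ over some $d\supseteq c$ and a tuple $\bar z$ whose stabiliser in $\Aut(j)$ is trivial on $(O_j)_c$. By (S4) and compactness, there is an invariant $F$ such that $w\mapsto F(j,\bar z,w)$ is injective on $(O_j)_c$. So there is a triple $(d,\bar x,F)$, with $c\subseteq d$ and $\bar x$ in $S_d$, such that $y\mapsto\bar F(d,\bar x,y)$ is injective on $S_c$. Call any such triple a \emph{frame} for $c$. In particular, the fibres are internal.

Let $\mathcal F$ be a small family of nonempty definable subsets of $S$, closed under finite intersections. The sets $p(X)$, for $X\in\mathcal F$, are definable in $\U$, so they have a common point $a$. The images of the sets $X\cap S_a$ under a definable injection into $\U$ then have a common point too. Hence $\V$ is saturated, and it is a cover by Step 2 and Fact~\ref{fact}(a).

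\smallskip
\emph{Step 4: (C3).} An element of $\varprojlim\Delta_c$ preserves the charts, so it lies in $\Gamma$. Lemma~\ref{limit}, applied to the groups $\Aut(i_c)$, gives $\Delta_c\subseteq\Gamma_c$. Conversely, let $\sigma\in\Gamma$ and let $(d,\bar x,F)$ be a frame for $c$. By (S4), there is $\gamma\in\Delta_d$ with $\gamma\bar x=\sigma\bar x$. For $y\in S_c$ we have
\[ \bar F(d,\sigma\bar x,\sigma y)=\bar F(d,\bar x,y)=\bar F(d,\sigma\bar x,\gamma y). \]
As $(d,\sigma\bar x,F)$ is a frame for $c$, we get $\sigma y=\gamma y$. So $\Gamma_c=\Delta_c$.

\smallskip
\emph{Step 5: (C1).} Let $(d,\bar x,F)$ be a frame for $c(i)$. Take $j$ over $d$, an arrow $u:i\to j$, and $\bar z$ in $O_j$ such that $F'(j,\bar z)=\bar F'(d,\bar x)$ for every invariant $F'$. By (S4), $\bar x=g\bar z$ for some $g\in\Ch(j)$. The chart $f=gu$ is then defined by
\[ f(w)=y\iff y\in S_{c(i)}\ \text{ and }\ \bar F(d,\bar x,y)=F(j,\bar z,uw). \]
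By \eqref{ext}, every chart of $i$ arises in this way. By compactness, finitely many choices of $|d|$, of the length of $\bar x$ and of $F$ provide frames for all $c\in[A]^n$. So the pairs $(i,f)$ of degree $n$ form a finite union of projections of sets type-definable over $\emptyset$.
\end{proof}

\section{Functoriality}\label{sec:functor}

\subsection{The functor $G$}

In this section $\V_1$ and $\V_2$ carry atlases modelled on $\G_1$ and $\G_2$. For a morphism $H:\G_1\to\G_2$ and objects $i,j$ over $c$, put
\[ H_c=g\,H(i,j)\,f^{-1},\qquad f\in\Ch(i),\ g\in\Ch(j). \]
This is a set of maps $S^1_c\to S^2_c$. By (C2), it does not depend on $i,j,f,g$.

\begin{lemma}\label{dictionary}
This identifies the morphisms $\G_1\to\G_2$ with the families $(H_c)_{c\in\Fin(A)}$ of nonempty sets of maps $S^1_c\to S^2_c$ over $A$ such that:
\begin{enumerate}
\item[(L1)] for each $n$, the set $\bigcup_{|c|=n}H_c$ is type-definable over $\emptyset$ in $\V_1\cup\V_2$;
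\item[(L2)] $H_c=\Gamma^2_ch=h\Gamma^1_c$ for every $h\in H_c$;
\item[(L3)] restriction maps $H_d$ into $H_c$ whenever $c\subseteq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Type-definability passes in both directions, by (C1) and because $\V_1\cup\V_2$ is a cover of $\U$. Read through the charts, closure under isomorphisms says that $H_c$ is stable under $\Gamma^1_c$ and $\Gamma^2_c$. Equation \eqref{M} says that $\Gamma^2_ch=h'\Gamma^1_c$ for $h\in H_c$, $h'\in H_d$ and $c\subseteq d$. Together these are equivalent to (L2) and (L3).
\end{proof}

For an admissible map $h$, let $G(h)_c$ be the set of restrictions to $S^1_c$ of the maps in $\Gamma^2h=h\Gamma^1$. Conditions (L2) and (L3) are clear. Since $(\V_1\cup\V_2,h)$ is a cover of $\U$, the maps $g^{-1}hf$, for charts $f$ and $g$, form a type-definable family in $\U$. This gives (L1). The assignment respects identities and composition.

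Choose an atlas for every cover, taking that of \cite{Wan} for objects of $\AC$. We obtain a functor $G:\Cov\to\SG$ which extends the functor of \cite[Definition 5.1]{Wan}. Applied to the identity map of a cover, the construction shows that the models of any two of its atlases are isomorphic. So $G$ is essentially surjective by Theorem~\ref{cover}, and so is its restriction $\AC\to\SF$.

\subsection{The domain of the construction $C$}

Fix $H:\G_1\to\G_2$. A map $h:S^1\to S^2$ is \emph{coherent} if its restriction to each $S^1_c$ lies in $H_c$. Coherent maps exist by Lemma~\ref{limit}. The construction in \cite[Definition 5.5]{Wan} consists in taking $C(H)=\mathrm{Th}(\V_1\cup\V_2,h)$ for a coherent $h$. We say that $C(H)$ is \emph{well defined} if all coherent maps are admissible and have the same theory.

By (L2), all maps in $H_c$ have the same image and the same fibres. So all coherent maps have the same image $Y^2\subseteq S^2$, and they induce the same quotient $Y^1=S^1/E$. By (L1) for $n=1$, the sets $Y^2$ and $E$ and their complements are type-definable over $\emptyset$. By Fact~\ref{fact}, $Y^k$ is therefore $0$-definable in $\V_k^{eq}$.

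Let $K^k_c$ be the kernel of the action of $\Gamma^k_c$ on $Y^k_c$. It is a type-definable normal subgroup, and for $h\in H_c$ we have
\[ K^1_c=\{\gamma\in\Gamma^1_c:h\gamma=h\},\qquad K^2_c=\{\gamma\in\Gamma^2_c:\gamma h=h\}. \]
We drop the index $k$ when working on one side. For finite $d\supseteq c$, let $K_{c,d}\le K_c$ be the image of $K_d$ under restriction. It decreases as $d$ grows. For any $B$ with $c\subseteq B\subseteq A$, put
\[ K_{c,B}=\bigcap\{K_{c,d}: c\subseteq d\in\Fin(B)\}. \]

\begin{defi}\label{def:ML}
The system $(K_c)$ is \emph{Mittag-Leffler} if for every $c$ there is a small $B\supseteq c$ with $K_{c,B}=K_{c,A}$. The morphism $H$ is \emph{Mittag-Leffler} if both $(K^1_c)$ and $(K^2_c)$ are.
\end{defi}

The charts identify all these groups with subgroups of automorphism groups in $\G_1$ and $\G_2$. So the condition depends only on $H$, and can be checked in $\U$.

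\begin{prop}\label{lift}
The map $\Gamma\to\varprojlim\Gamma_c/K_c$ is surjective if and only if $(K_c)$ is Mittag-Leffler.
\end{prop}

\begin{proof}
Assume the condition, and let $(X_c)$ be a compatible family of cosets of the $K_c$. Let $X_{c,d}$ be the image of $X_d$ in $X_c$. It is a type-definable coset of $K_{c,d}$, and it decreases as $d$ grows. Put $X'_c=\bigcap_{d\supseteq c}X_{c,d}$.

Choose a small $B$ with $K_{c,B}=K_{c,A}$, and put $Z=\bigcap_{c\subseteq d\in\Fin(B)}X_{c,d}$. By saturation, $Z$ meets $X_{c,e}$ for every finite $e\supseteq c$. Now $Z$ is a coset of $K_{c,A}$, which is contained in $K_{c,e}$. Hence $Z\subseteq X_{c,e}$. It follows that $X'_c=Z$ is nonempty, and is the intersection of a small directed family of the $X_{c,d}$.

Let $c\subseteq c'$ and $x\in X'_c$. Then $x$ has a preimage in each $X_{c',d}$. By saturation and the previous paragraph applied to $c'$, it has a preimage in $X'_{c'}$. So Lemma~\ref{limit} applies to $(X'_c)$, and yields an element of $\Gamma$ lifting $(X_c)$.

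Conversely, suppose that the condition fails at $c$. Enumerate $\Gamma_c=\{\gamma_\alpha:\alpha<\kappa\}$ and $A=\{a_\alpha:\alpha<\kappa\}$, allowing repetitions. We build increasing small sets $B_\alpha\supseteq c\cup\{a_\alpha\}$ and elements $\sigma_\alpha\in\Gamma$ such that
\[ \sigma_\beta|_{S_d}\in\sigma_\alpha|_{S_d}K_d\quad(\alpha<\beta,\ d\in\Fin(B_\alpha)),\qquad\quad \gamma_\alpha\notin\sigma_\alpha|_{S_c}K_{c,B_\alpha}. \]

At stage $\beta$, let $B=c\cup\{a_\beta\}\cup\bigcup_{\alpha<\beta}B_\alpha$. By saturation, there is a compatible family $x_d\in\Gamma_d$, for $d\in\Fin(B)$, with $x_d\in\sigma_\alpha|_{S_d}K_d$ whenever $d\subseteq B_\alpha$. Indeed, finitely many of these requirements are met by a single $\sigma_\alpha$, or by the identity if $\beta=0$. Since $K_{c,B}\neq K_{c,A}$, we can choose $k_c\in K_{c,B}$ with $x_ck_c\notin\gamma_\beta K_{c,A}$. By saturation, $k_c$ belongs to a compatible family $k_d\in K_d$, for $d\in\Fin(B)$. By Lemma~\ref{limit}, the family $(x_dk_d)$ extends to some $\sigma_\beta\in\Gamma$. Choose a finite $e\supseteq c$ with $x_ck_c\notin\gamma_\beta K_{c,e}$, and put $B_\beta=B\cup e$.

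The cosets $\sigma_\alpha|_{S_d}K_d$, for $d\in\Fin(B_\alpha)$, form an element of $\varprojlim\Gamma_d/K_d$. A lift $\sigma\in\Gamma$ would satisfy $\sigma|_{S_c}\in\sigma_\alpha|_{S_c}K_{c,B_\alpha}$ for every $\alpha$. Its restriction to $S_c$ would then differ from every $\gamma_\alpha$, which is absurd.
\end{proof}

\begin{theo}\label{criterion}
$C(H)$ is well defined if and only if $H$ is Mittag-Leffler. In that case, it is the unique morphism whose image under $G$ is $H$.
\end{theo}

\begin{proof}
Fix a coherent $h$. The maps $\gamma\mapsto h\gamma^{-1}$ and $\gamma\mapsto\gamma h$ identify $H_c$ with $\Gamma^1_c/K^1_c$ and with $\Gamma^2_c/K^2_c$, compatibly with restriction. By Proposition~\ref{lift}, the group $\Gamma^k$ is transitive on coherent maps if and only if $(K^k_c)$ is Mittag-Leffler. If $C(H)$ is well defined, the set of coherent maps is $\Gamma^2h=h\Gamma^1$, so $H$ is Mittag-Leffler.

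Conversely, assume that both groups are transitive. By Fact~\ref{fact}(c), the saturated model of $\mathrm{Th}(\V_1\cup\V_2,h)$ can be written $(\V_1\cup\V_2,h')$. Let $\varphi$ be a finite conjunction from the type in (L1) for degree $n$. The theory says that, for every $c\in[A]^n$, the restriction of $h$ to $S^1_c$ is defined by a parameter satisfying $\varphi$. By saturation, $h'$ is therefore coherent. So $h'\in\Gamma^2h$, and $(\V_1\cup\V_2,h)$ is itself saturated.

Let $\sigma_1\in\Aut(\V_1)$, and extend it to $\sigma\in\Aut(\V_1\cup\V_2)$. By (L1), $\sigma h\sigma^{-1}$ is coherent, so it equals $\tau h$ for some $\tau\in\Gamma^2$. Extend $\tau$ by the identity on $\V_1$. Then $\tau^{-1}\sigma$ is an automorphism of $(\V_1\cup\V_2,h)$ extending $\sigma_1$. Automorphisms of $\V_2$ extend in the same way, using $\Gamma^1$. So $h$ is admissible, and all coherent maps have its theory.

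Clearly $G(h)=H$. Any admissible map with image $H$ is coherent, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Part 2 is Theorem~\ref{criterion}. For part 1, essential surjectivity was shown above. The maps in an isomorphism $H$ are bijections, so all $K^k_c$ are trivial and $H$ is Mittag-Leffler. By uniqueness of preimages, $C(H)$ and $C(H^{-1})$ are inverse to each other.

For part 3, let $h$ be admissible and injective. The groups $K^1_c$ of $G(h)$ are trivial, so the set of coherent maps is $h\Gamma^1$. This set equals $\Gamma^2h$, so $G(h)$ is Mittag-Leffler. With Theorem~\ref{criterion}, it follows that $G$ is a bijection from injective morphisms $\V_1\to\V_2$ onto injective Mittag-Leffler morphisms $\G_1\to\G_2$. The surjective case is symmetric.

Finally, let $h$ be any admissible map. View $(\V_1\cup\V_2,h)$ as an object $\mathbb W$ of $\Cov$ with new sort $S^1\sqcup S^2$. Then $h$ is the inclusion $S^1\to S^1\sqcup S^2$ followed by the surjection $h\sqcup\id$ onto $S^2$. Both maps are admissible. Indeed, the structures they define are reducts of $\mathbb W$ with a duplicate of $S^1$ or $S^2$, the group $\Aut(\mathbb W)$ acts on them, and $\mathbb W$ is a cover of $\V_1$ and $\V_2$.
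\end{proof}

\subsection{The equivalence of categories}

\begin{theo}\label{sufficient}
If $T$ has the normal chain condition, every morphism of $\SG$ is Mittag-Leffler. Hence $G:\Cov\to\SG$ is an equivalence.
\end{theo}

\begin{proof}
By Theorem~\ref{cover}, we may work with covers and atlases as above. Consider one of the two sides, with its $0$-definable set $Y$. In both cases there is a $0$-definable partial map $\pi$ from $S$ onto $Y$, over $A$. Let $\B(d)$ be the set of elements of $\B_{|d|}$ with image $S_d$, where $\B_n$ is as in the proof of Theorem~\ref{atlas}. Let $P_d\subseteq\V^{eq}$ be the set of codes of the partial maps $\pi f$, for $f\in\B(d)$. The sets $P_d$ are nonempty, $\Gamma$-invariant and uniformly definable for $d$ of a given size. An element of $\Gamma$ fixes a given $b\in P_d$ if and only if it fixes $Y_d$ pointwise.

Fix $c$ and $f_0\in\B(c)$. Let $\Lambda$ be the group of permutations $\gamma$ of $S_c$ with $\gamma\B(c)=\B(c)$. Each of these has the form $ff_0^{-1}$ with $f\in\B(c)$. So $\Lambda$ is a definable group containing $\Gamma_c$, and it acts definably on $\B(c)$. Conjugation by $f_0$ identifies it with a group definable in $\U$. By Fact~\ref{fact}(a), the chain condition applies to $\Lambda$ and to its definable subgroups.

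For a formula $\varphi(x,y,v)$ and a finite $d\supseteq c$, let $N_{\varphi,d}$ be the subgroup of $\Lambda$ stabilising each of the sets
\[ \{f\in\B(c):\ \models\varphi(f,b,v)\},\qquad b\in P_d,\ v\text{ in }\U . \]
The group $\Gamma_c$ permutes these sets, so it normalises $N_{\varphi,d}$. We claim that
\begin{equation}\label{K}
K_{c,d}=\Gamma_c\cap\bigcap_\varphi N_{\varphi,d}.
\end{equation}
An element of $K_{c,d}$ comes from an automorphism fixing $P_d$ and $\U$ pointwise, so it belongs to the right side. Conversely, let $\gamma$ belong to the right side and let $b\in P_d$. Then $(\gamma f_0,b)$ and $(f_0,b)$ have the same type over $\U$. By Fact~\ref{fact}(b), some $\sigma\in\Gamma$ fixes $b$ and sends $f_0$ to $\gamma f_0$. This $\sigma$ restricts to $\gamma$ on $S_c$ and to an element of $K_d$ on $S_d$. This proves \eqref{K}.

Fix $\varphi$ and $m$. The groups $N_{\varphi,d}$, for $d\supseteq c$ of size $m$, form a definable family. So the intersection $\Lambda'$ of their normalisers is a definable group, and it contains $\Gamma_c$. The groups $N_{\varphi,d}\cap\Lambda'$ are normal in $\Lambda'$. By the chain condition, finitely many $d$ suffice to obtain their intersection.

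Let $B$ be the union of $c$ and of all these finite sets $d$, as $\varphi$ and $m$ vary. It is small, and \eqref{K} gives $K_{c,B}=K_{c,A}$. The last assertion follows from Theorem~\ref{criterion} and essential surjectivity.
\end{proof}

\section{Necessity of the chain condition}\label{sec:necessity}

Let $\mathcal C$ be a category with a terminal object $1$. Let $\mathcal C_*$ be the category of pointed objects, that is, of morphisms $1\to X$. An idempotent $e$ \emph{splits} if $e=jr$ for morphisms with $rj=\id$. Consider the following property, which is invariant under equivalence of categories.
\begin{quote}
(P) If $\theta$ is an idempotent natural endomorphism of the identity functor of $\mathcal C_*$, then every component of $\theta$ splits in $\mathcal C$.
\end{quote}

\subsection{Idempotents of simplicial groupoids}

\begin{prop}\label{P}
For all $T$ and $A$, the category $\SF$ has property (P).
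\end{prop}

\begin{proof}
The terminal object has one object over each $c$, with $O_c=c$. A pointing of $\G$ is a $0$-definable choice of a base point in each fibre of each $O_i$, preserved by the arrows.

Let $\mathbf 2$ be given by the sets $c\times\{0,1\}$ and their inclusions, pointed by $0$. For a pointed $\G$, let $\G^2$ be given by the sets $O_i\times_AO_i$, with the induced arrows and base points. Both are in $\SF$. The two projections, composed with isomorphisms, define pointed morphisms $\G^2\to\G$. The map $\delta$, equal to $0$ on the diagonal and to $1$ elsewhere, defines a pointed morphism $\G^2\to\mathbf 2$.

Let $\theta$ be as in (P). Over $a\in A$, the morphism $\theta_{\mathbf 2}$ consists of one map $\varepsilon_a$ from $\{0,1\}$ to itself, which fixes $0$. The set $D=\{a:\varepsilon_a(1)=1\}$ is $0$-definable.

Let $i$ be an object of $\G$ over $\{a\}$, and take $e\in\theta_\G(i,i)$ and $e'\in\theta_{\G^2}(i,i)$. Naturality for the projections gives $u_1,u_2\in\Aut(i)$ with $e'(x,y)=(u_1ex,u_2ey)$. Naturality for $\delta$ gives
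\[ \delta(u_1ex,u_2ey)=\varepsilon_a\delta(x,y). \]
Taking $x=y$, we get $u_1e=u_2e$. Hence $\delta(ex,ey)=\varepsilon_a\delta(x,y)$. So $e$ is injective if $a\in D$. Otherwise $e$ is constant, and its value is the base point.

By \eqref{M}, the same description holds in each fibre for any object $i$ and any $e\in\theta_\G(i,i)$. Let $O'_i\subseteq O_i$ consist of the fibres over $D$ and of the base points. Since $\theta_\G$ is idempotent, $ee=eu$ for some $u\in\Aut(i)$. Thus $e$ agrees with $u$ on $O'_i$, and the image of $e$ is $O'_i$.

The sets $O'_i$, with the restricted arrows, form a definable simplicial groupoid $\G'$. It is finitely faithful: by finite faithfulness of $\G$ in degree one, each fibre contains a finite tuple whose stabiliser acts trivially on that fibre. The inclusions define a morphism $J:\G'\to\G$. The maps of $\theta_\G$ define a morphism $R:\G\to\G'$ with $JR=\theta_\G$. Since $e$ agrees with an automorphism on $O'_i$, we have $RJ=\id$.
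\end{proof}

\subsection{A cover attached to a family of normal subgroups}\label{sec:construction}

Suppose that the chain condition fails. Letting the parameters vary, we obtain:
\begin{itemize}
\item a $0$-definable family of groups $(\Lambda_s)_{s\in A_0}$ and a $0$-definable map $t:A_1\to A_0$;
\item a $0$-definable family of normal subgroups $N_a\trianglelefteq\Lambda_{t(a)}$, for $a\in A_1$;
\item a point $s_0\in A_0$ such that $\bigcap_{t(a)=s_0}N_a$ is not the intersection of a finite subfamily.
\end{itemize}
Put $A=A_0\sqcup A_1$. For $s\in A_0$, put $t(s)=s$ and $N_s=\{1\}$.

Define $\G$ with one object over each $c\in\Fin(A)$, namely
\[ O_c=\bigsqcup_{a\in c}\big(\Lambda_{t(a)}/N_a\sqcup\{*\}\big). \]
The group $\prod_{s\in t(c)}\Lambda_s$ acts on $O_c$ by left translation, fixing the points $*$. The arrows are these translations followed by inclusions. Conditions (S1)--(S3) are immediate. As the $N_a$ are normal, the identity cosets witness finite faithfulness. So $\G\in\SF$.

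Let $\V$ be the cover built in Theorem~\ref{cover}, with the inclusions as commuting system. Thus $S_a=\Lambda_{t(a)}/N_a\sqcup\{*\}$, and the charts are the translations. Each $\lambda\in\Lambda_s$ gives an element of $\Gamma$, which translates the fibres over $t^{-1}(s)$ and fixes the others. The section $*$ is chartwise definable, hence $0$-definable. So is the relation ``$y=zN_a$'', between $z\in\Lambda_{t(a)}\subseteq S_{t(a)}$ and $y\in S_a$.

By Theorem~\ref{B}(1) and essential surjectivity of $\AC\to\SF$, the cover $\V$ is isomorphic to an object of $\AC$. Let $e:S\to S$ be the identity over $A_1$, and let it send each fibre over $A_0$ to its point $*$. It is $0$-definable, hence admissible.

\begin{lemma}\label{nosplit}
The idempotent $e$ does not split in $\Cov$.
\end{lemma}

\begin{proof}
Suppose that admissible maps $r:\V\to\V'$ and $j:\V'\to\V$ split it. Then $rj$ is an automorphism, so $j$ is injective and $r$ is surjective. Also $jr\in\Gamma e$. Since $e(S)$ is $0$-definable, it follows that $j(S')=e(S)$.

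Let $Z\subseteq e(S)$ be the set of identity cosets $N_a\in S_a$, for $a\in A_1$ with $t(a)=s_0$. It is definable in $\V$ from the point $1\in\Lambda_{s_0}\subseteq S_{s_0}$. The structure $(\V'\cup\V,j)$ is a cover of $\V'$. So $j^{-1}(Z)$ is definable in $\V'$, over $\U$ and a finite tuple $\bar y$ from $S'$.

Let $a_1,\dots,a_k$ be the points of $A_1\cap t^{-1}(s_0)$ over which some entry of $\bar y$ lies. Let $\lambda$ be an element of $\Lambda_{s_0}$ lying in $N_{a_1},\dots,N_{a_k}$. By normality, translation by $\lambda$ fixes $j(\bar y)$. It extends to an automorphism of $(\V'\cup\V,j)$, which fixes $\bar y$ because $j$ is injective. Hence it preserves $Z$. This means that $\lambda\in N_a$ for all $a\in A_1$ with $t(a)=s_0$, contrary to the choice of $s_0$.
\end{proof}

\begin{prop}\label{notP}
For this set $A$, the category $\AC$ does not have property (P).
\end{prop}

\begin{proof}
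The terminal object of $\AC$ and of $\Cov$ is the cover whose new sort is a copy of $A$. A pointing of a cover is a $0$-definable section of $p$, and pointed morphisms are represented by maps which preserve these sections. For a pointed cover, let $\theta$ be the identity over $A_1$ and send each fibre over $A_0$ to its base point. This map is $0$-definable and idempotent, and it commutes with all pointed maps over $A$. So it defines an idempotent natural endomorphism of the identity functor. At an object of $\AC$ isomorphic to $\V$, with the pointing given by $*$, it does not split, by Lemma~\ref{nosplit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{sufficient} gives $1\Rightarrow2$, and with Theorem~\ref{criterion} it gives the final assertion. The subcategories $\AC$ and $\SF$ are full, and $G:\AC\to\SF$ is essentially surjective, so $2\Rightarrow3$. The implication $3\Rightarrow4$ is trivial. If 1 fails, Propositions~\ref{P} and~\ref{notP} provide a set $A$ for which $\SF$ has (P) and $\AC$ does not. So $4\Rightarrow1$.
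\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Stable and o-minimal theories}

In a stable group, the intersection of any uniformly definable family of subgroups is a finite subintersection \cite{BS}. Groups definable in an o-minimal expansion of a real closed field satisfy the descending chain condition on definable subgroups \cite{Pil}. In both cases the normal chain condition holds. So the conjecture is true for these theories, and it remains true for all 1-analysable covers. This includes both examples of \cite[Section 6]{Wan}, whose base theories are stable.

\subsection{Valued fields and bilinear forms}

Let $T$ be the theory of a nontrivially valued field, with its imaginaries and possibly with extra structure. In the additive group, the balls $N_a=\{x:v(x)\ge a\}$ have trivial intersection, while no finite subfamily does. In Section~\ref{sec:construction}, take $A_1$ to be the value group and $A_0=\{\infty\}$. For this $A$, the categories $\AC$ and $\SF$ are not equivalent. So the conjecture fails for algebraically closed valued fields and for $\mathbb Q_p$.

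It also fails for an infinite $\mathbb F_2$-vector space with a nondegenerate alternating form, by taking $N_a=a^\perp$. That theory is $\omega$-categorical and supersimple.

\subsection{The functor $G$ need not be faithful}

Let $T$ be the theory, with imaginaries, of $\mathbb N$ together with the set of its finite subsets and the membership relation. In Section~\ref{sec:construction}, let $A_0$ be a point and let $A_1$ be the sort of elements. Let $\Lambda$ be the sort of subsets under symmetric difference, and put $N_a=\{x:a\notin x\}$. Each $\Lambda/N_a$ has two elements.

Let $e'$ be the map $e$ followed by the exchange of these two elements in every fibre over $A_1$. It is chartwise definable, hence admissible. On each $S_c$ it agrees with $e$ followed by translation by $c\cap A_1\in\Lambda$. So $G(e')=G(e)$.

However, $e$ and $e'$ are different morphisms. Suppose that $e'=\tau e$ with $\tau\in\Gamma$. The automorphism $\tau$ acts over $A_0$ as translation by some $x\in\Lambda$. It preserves the relation $y=zN_a$, so it acts by $x$ on every fibre. Then $x$ contains every element of $A_1$, which $T$ forbids.

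Consequently, the conjectured functorial correspondence cannot be repaired for all theories by imposing further conditions on morphisms of simplicial groupoids: $G$ is in general not an equivalence onto any subcategory.

\begin{rem}
In this example $S$ is internal to $\U$, by naming one point of $\Lambda$ in the fibre over $A_0$. So $\V$ is also a 1-analysable cover over a two-point set, with fibres $S_{A_0}$ and $S_{A_1}$. The proof of Lemma~\ref{nosplit} shows that $Z$ is not definable over $\U\cup S_{A_1}$. Local Stable Embeddedness therefore fails, and Theorem~\ref{B}(1) applies to covers that are excluded in \cite[Theorem 7.12]{Wan}.
\end{rem}

\begin{thebibliography}{Wan21}
\addcontentsline{toc}{section}{References}

\bibitem[BS76]{BS} J. T. Baldwin and J. Saxl, Logical stability in group theory, \emph{J. Austral. Math. Soc. Ser. A} 21 (1976), 267--276.

\bibitem[CH99]{CH} Z. Chatzidakis and E. Hrushovski, Model theory of difference fields, \emph{Trans. Amer. Math. Soc.} 351 (1999), 2997--3071.

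\bibitem[HM18]{HM} L. Haykazyan and R. Moosa, Functoriality and uniformity in Hrushovski's groupoid-cover correspondence, \emph{Ann. Pure Appl. Logic} 169 (2018); arXiv:1711.03531.

\bibitem[Hru12]{Hru} E. Hrushovski, Groupoids, imaginaries and internal covers, \emph{Turkish J. Math.} 36 (2012), 173--198.

\bibitem[Jim19]{Jim} L. Jimenez, Groupoids and relative internality, \emph{J. Symb. Log.} 84 (2019); arXiv:1808.08323.

\bibitem[Kam23]{Kam} M. Kamensky, Higher internal covers, \emph{Model Theory} 2 (2023), 449--479.

\bibitem[Pil88]{Pil} A. Pillay, On groups and fields definable in o-minimal structures, \emph{J. Pure Appl. Algebra} 53 (1988), 239--255.

\bibitem[Wan21]{Wan} P. Wang, Extending Hrushovski's groupoid-cover correspondence using simplicial groupoids, \emph{Ann. Pure Appl. Logic} 172 (2021). Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
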